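# Double character sums over subgroups and intervals from the divisor bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Shparlinski proved that $\sum_{x\le H}\sum_{\lambda\in G}\chi(x+a\lambda)$ has a power saving when $H>p^{\varepsilon}$ and the subgroup $G\subseteq\mathbb F_p^*$ has order greater than $p^{1/2-\delta}$. We give a half-page proof that uses only a second-moment identity, the Cauchy–Schwarz inequality and the divisor bound. The same counting lemma leads to a proof of their companion theorem for small subgroups that needs no sum-product theory.

## 1. Introduction

Let $p$ be a prime, $\chi$ a nonprincipal multiplicative character of $\mathbb F_p$ with $\chi(0)=0$, and $G\subseteq\mathbb F_p^*$ a subgroup of order $T$. For a positive integer $H$ and $a\in\mathbb F_p^*$, put
$$
S=\sum_{x=1}^{H}\sum_{\lambda\in G}\chi(x+a\lambda).
$$
Classical estimates give cancellation when $H>p^{1/4+\varepsilon}$ or $T>p^{1/2+\varepsilon}$. The main theorem of Chang and Shparlinski [5, Theorem 1] goes below both thresholds at once.

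**Theorem 1.** *For every $\varepsilon>0$ there are $\delta,\eta>0$ such that, if $H>p^\varepsilon$ and $T>p^{1/2-\delta}$, then*
$$
S=O(HTp^{-\eta}),
$$
*uniformly in $a$ and $\chi$.*

Our proof gives $\delta=\eta=1/(8\lceil1/\varepsilon\rceil)$. We also reprove the companion result [5, Theorem 2].

**Theorem 2.** *For every $\varepsilon>0$ and integer $d\ge1$ there are $\delta,\eta>0$ such that, if $T>p^\varepsilon$ and $H>p^{1/4-\delta}$, then*
$$
S_f:=\sum_{x=1}^{H}\sum_{\lambda\in G}\chi(x+f(\lambda))=O(HTp^{-\eta}),
$$
*uniformly in $\chi$ and in polynomials $f\in\mathbb F_p[X]$ of degree $d$.*

### Previous proofs

I know of two routes to Theorem 1.

The first is that of [5]. It reduces the problem to counting pairs $x,y\le H$ with $x/y\in G$, and quotes a bound for this count due to Bourgain, Konyagin and Shparlinski [3]. That bound rests on their theorem on product sets of Farey fractions, combined with a count of fractions in residue classes at each scale. Cilleruelo [6] gave a different, short proof of the product-set theorem. Cilleruelo and Garaev [7] refined the count of pairs for smaller subgroups.

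The second route is Karatsuba's method [10], which uses Burgess-type amplification and Weil's bound. It applies to arbitrary sets and gives the range $HT^2>p^{1+\varepsilon}$. Shkredov and Shparlinski [12] present it in detail and strengthen it in some ranges using incidence geometry. See also Shparlinski and Yau [13].

The proof of Theorem 2 in [5] is a Burgess argument. Besides Weil's bound, it uses:

- Bourgain's estimate for sparse exponential sums [2], which depends on sum-product theory;
- the Erdős–Turán inequality;
- a theorem of Ayyad, Cochrane and Zheng [1];
- a decomposition into well-spaced sets, and a counting lemma for such sets based on work of Shao [11].

### What is new

The contribution is the proofs. No wider range of parameters is claimed.

**Theorem 1 is proved completely in Section 2, without quoting any result.** We keep the second-moment step of [5]. The simplification is that pairs need not be counted: it suffices to show that no single coset of $G$ contains much of $[1,H]$. For this we multiply integers instead of fractions. A product of integers involves no cancellation between numerators and denominators, so the divisor bound controls its multiplicity directly. The Farey fractions, the product-set theorem and the decomposition into scales all disappear, and neither Weil's nor Burgess's bound is used. Multiplying small elements of a coset is itself a familiar device; see, for example, [4].

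**Theorem 2 is proved in Sections 3 and 4, with Weil's bound as the only non-elementary input.** The new step is Lemma 4. It replaces Bourgain's estimate and the Erdős–Turán inequality by a pigeonhole argument that reduces to the same coset count. Section 4 follows Burgess and Shao, and needs neither [1] nor well-spaced sets.

For completeness, an appendix recovers the numerical special case [5, Theorem 3] by the known method. Theorems 4 and 5 of [5] concern a different sum and are not treated here.

### Conventions

Implied constants may depend on fixed parameters such as $\varepsilon,d,k$, so we may assume that $p$ is large. We write $A\lesssim B$ if $A\ll_\theta p^\theta B$ for every $\theta>0$.

The divisor bound says that $\tau(m)\ll_\theta m^\theta$. To see it, write
$$
\frac{\tau(m)}{m^\theta}=\prod_{\ell^j\|m}\frac{j+1}{\ell^{j\theta}}.
$$
The factors from primes $\ell\ge2^{1/\theta}$ are at most $1$, and each of the boundedly many others is bounded. Thus $\tau(m)\lesssim1$ for $m\le p^{O(1)}$.

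## 2. Proof of Theorem 1

For a coset $C$ of $G$ in $\mathbb F_p^*$, let $N_C(X)$ be the number of integers in $[1,X]$ whose residue lies in $C$.

**Lemma 3.** *For every fixed integer $k\ge1$ and $1\le X<p$,*
$$
N_C(X)^k\lesssim T\,(1+X^k/p).
$$

*Proof.* A product of $k$ integers counted by $N_C(X)$ is at most $X^k$ and lies in the coset $C^k$, which consists of $T$ residue classes. So the product takes at most $T(1+X^k/p)$ values. Each value $m$ arises from at most $\tau(m)^k\lesssim1$ tuples. ∎

*Proof of Theorem 1.* Put $F(u)=\sum_{\lambda\in G}\chi(u+a\lambda)$. If $b\ne c$, then $(u+b)/(u+c)$ takes every value except $1$ exactly once as $u$ runs over $\mathbb F_p\setminus\{-c\}$. Hence $\sum_u\chi(u+b)\overline\chi(u+c)=-1$, and expanding the square gives
$$
\sum_{u\in\mathbb F_p}|F(u)|^2=T(p-1)-T(T-1)\le Tp.
$$
For $\mu\in G$ we have $F(\mu u)=\chi(\mu)F(u)$. So $|F|$ has a constant value $F_C$ on each coset $C$, and $\sum_CF_C^2\le p$.

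Suppose $H<p$. By Cauchy–Schwarz,
$$
|S|^2\le\Big(\sum_CN_C(H)F_C\Big)^2\le p\sum_CN_C(H)^2\le pH\max_CN_C(H).\tag{1}
$$
Lemma 3 therefore gives
$$
|S|^2\lesssim pH\,T^{1/k}(1+H^k/p)^{1/k}.
$$
This also holds for $H\ge p$, because $S$ has period $p$ in $H$ and the right side increases with $H$.

Take $k=\lceil1/\varepsilon\rceil$, so that $H^k>p$. Then
$$
|S|\lesssim Hp^{1/2}\,(T/p)^{1/(2k)}.
$$
If $T>p^{1/2-1/(8k)}$, it follows that
$$
\frac{|S|}{HT}\lesssim p^{-1/(4k)}\Big(\frac{p^{1/2}}{T}\Big)^{1-1/(2k)}\le p^{-1/(8k)-1/(16k^2)}.
$$
Thus $S\ll HTp^{-1/(8k)}$. ∎

## 3. Polynomial values on a subgroup

**Lemma 4.** *For each $d\ge1$ there is $\kappa=\kappa(d)\in(0,1/2]$ with the following property. If $f\in\mathbb F_p[X]$ has degree $d$ and $J$ consists of at most $p^{1/4}$ consecutive residues, then*
$$
\#\{\lambda\in G:f(\lambda)\in J\}\lesssim T^{1-\kappa}.
$$

The idea is to take a combination of dilates of $f$, with small integer coefficients, in which only the leading term survives. Lemma 3 then applies to that term. The exponent set $E$ below ensures that the leading term does not cancel too.

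*Proof.* Write $f=\sum_{i=0}^da_iX^i$. After changing $a_0$, we may assume that $J\subseteq[0,p^{1/4}]$. Let $A=\{\lambda\in G:f(\lambda)\in J\}$ and $\alpha=|A|/T$.

Put $D=(d+1)!$. Let $Q$ be the set of positive divisors of $D^t$, and let $E$ consist of $0$ and the positive divisors of $D^{t+1}$. Since $\tau(D^t)$ is a nonconstant polynomial in $t$, we have $|Q|/|E|\to1$ as $t\to\infty$. We can therefore fix $t=t(d)$ so that, with $n=|E|$ and $iQ=\{iq:q\in Q\}$,
$$
iQ\subseteq E\quad(0\le i\le d),\qquad |E\setminus dQ|\le n/4.\tag{2}
$$

For $\boldsymbol\mu=(\mu_1,\dots,\mu_n)\in G^n$ and $q\in Q$, define
$$
\beta_q(\boldsymbol\mu)=\frac1T\,\#\{\lambda\in G:\ \lambda\mu_1^q,\dots,\lambda\mu_n^q\in A\}.
$$
We bound the average of $\prod_{q\in Q}\beta_q(\boldsymbol\mu)$ from both sides. The symbol $\mathbb E$ denotes a uniform average.

*Lower bound.* Expanding the product and using convexity,
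$$
\mathbb E_{\boldsymbol\mu}\prod_{q\in Q}\beta_q(\boldsymbol\mu)
=\mathbb E_{(\lambda_q)\in G^Q}\Big(\mathbb E_{\omega\in G}\prod_{q\in Q}1_A(\lambda_q\omega^q)\Big)^n
\ge\alpha^{|Q|n}\ge\alpha^{n^2}.\tag{3}
$$

*Upper bound.* The determinant $\Delta(\boldsymbol\mu)=\det(\mu_j^m)_{m\in E,\,1\le j\le n}$ is a nonzero polynomial over $\mathbb F_p$, since its $n!$ monomials are distinct. Its degree depends only on $d$. Counting roots one variable at a time shows that it vanishes on a proportion $O(1/T)$ of $G^n$.

Fix $\boldsymbol\mu$ with $\Delta(\boldsymbol\mu)\ne0$. The cube $[0,p^{1/4}]^n$ contains more than $p^{n/4}$ integer points. By (2) and the pigeonhole principle, there are integers $c_1,\dots,c_n$, not all zero, with $|c_j|\le p^{1/4}$ and
$$
P(m):=\sum_{j=1}^nc_j\mu_j^m=0\quad\text{in }\mathbb F_p\qquad\text{for all }m\in E\setminus dQ.
$$
Since $\Delta(\boldsymbol\mu)\ne0$, some $m\in E$ has $P(m)\ne0$. The least such $m$ must equal $dq$ for some $q\in Q$. By (2) and minimality, $P(iq)=0$ for $0\le i<d$. Hence
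$$
\sum_{j=1}^nc_jf(\lambda\mu_j^q)=\sum_{i=0}^da_iP(iq)\lambda^i=b\lambda^d,
\qquad b=a_dP(dq)\ne0.
$$
If $\lambda$ is counted by $\beta_q(\boldsymbol\mu)$, then $b\lambda^d$ is thus the residue of an integer $z$ with $0<|z|\le np^{1/2}$. Lemma 3, applied with $k=2$ to the cosets $bG$ and $-bG$, shows that there are $\lesssim T^{1/2}$ such $z$. Each comes from at most $d$ values of $\lambda$. So $\beta_q(\boldsymbol\mu)\lesssim T^{-1/2}$ for this $q$, and all other factors in the product are at most $1$.

Comparing with (3), we get $\alpha^{n^2}\lesssim T^{-1}+T^{-1/2}$. The lemma follows with $\kappa=1/(2n^2)$. ∎

## 4. Proof of Theorem 2

The next lemma is a version of Shao's Fourier argument [11], in which he credits the smoothing to Soundararajan. We apply it directly to a sequence that need not be well spaced. Write $e_p(u)=e^{2\pi iu/p}$.

**Lemma 5.** *Let $1\le L\le H\le p/6$ be integers. Suppose that any $H$ consecutive residues contain at most $K$ terms of the sequence $s_1,\dots,s_T\in\mathbb F_p$. Put*
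$$
U(v)=\#\{(\ell,x,j):\ 1\le\ell\le L,\ 1\le x\le H,\ 1\le j\le T,\ \ell v=x+s_j\text{ in }\mathbb F_p\}.
$$
*Then*
$$
\sum_{v\in\mathbb F_p}U(v)^2\lesssim\frac{(HLT)^2}{p}+HLTK.
$$

*Proof.* Let $M=\lfloor p/(6H)\rfloor$ and
$$
\Phi(u)=\Big|\frac2M\sum_{h=1}^Me_p(hu)\Big|^2,\qquad g(u)=\sum_{j=1}^T\Phi(u-s_j).
$$
For $1\le u\le H$, every term $e_p(hu)$ has real part at least $1/2$, so $\Phi(u)\ge1$. Hence $U(v)\le\sum_{\ell\le L}g(\ell v)$.

Summing the geometric series gives $\Phi(u)\ll(1+|u|/H)^{-2}$ for $|u|\le p/2$. Therefore $\sum_ug(u)\ll HT$ and $\max_ug(u)\ll K$. We can write $g(u)=\sum_{|h|<M}\gamma_he_p(hu)$, and then
$$
\gamma_0\ll HT/p,\qquad p\sum_h|\gamma_h|^2=\sum_ug(u)^2\ll HTK.
$$
All the products $\ell h$ satisfy $|\ell h|<p/2$, so two of them are congruent modulo $p$ only if they are equal. A nonzero integer $m$ has at most $\tau(|m|)$ representations as $\ell h$. By Parseval and Cauchy–Schwarz,
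$$
\sum_vU(v)^2\le p\sum_{m\in\mathbb Z}\Big|\sum_{\ell h=m}\gamma_h\Big|^2
\lesssim pL^2\gamma_0^2+pL\sum_h|\gamma_h|^2.
$$
This gives the claim. ∎

We use Weil's bound in the following form [9, Theorem 11.23]. Suppose that a monic $P\in\mathbb F_p[X]$ has $m$ distinct roots in $\overline{\mathbb F}_p$, and that the multiplicity of some root is not divisible by the order of $\chi$. Then $|\sum_v\chi(P(v))|\le(m-1)p^{1/2}$.

For an integer $1\le R<p$, put $B(v)=\big|R^{-1}\sum_{r=1}^R\chi(v+r)\big|$. As in Davenport and Erdős [8], for each fixed integer $\nu\ge1$,
$$
\sum_{v\in\mathbb F_p}B(v)^{2\nu}\ll pR^{-\nu}+p^{1/2}.\tag{4}
$$
Indeed, expand the power and write $\overline\chi(y)=\chi(y^{p-2})$. If some entry of $(r_1,\dots,r_{2\nu})$ occurs exactly once, the sum over $v$ is $O(p^{1/2})$ by Weil's bound. There are $O(R^\nu)$ other tuples, and for these the sum has modulus at most $p$.

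*Proof of Theorem 2.* We may assume $\varepsilon<1$. With $\kappa$ from Lemma 4, set
$$
\delta=\kappa\varepsilon/9,\qquad\nu=\lceil1/(2\delta)\rceil,\qquad\eta=\delta/(2\nu).
$$
Note that $\delta<1/18$.

Cut $[1,H]$ into blocks of length $\lfloor p^{1/4-2\delta}\rfloor$. The incomplete block contributes at most $HTp^{-\delta}$, and translating a block only changes the constant term of $f$. It therefore suffices to prove the bound when $H=\lfloor p^{1/4-2\delta}\rfloor$.

Let $L=\lfloor p^{1/4-4\delta}\rfloor$ and $R=\lfloor p^\delta\rfloor$. Define $U$ as in Lemma 5 for the sequence $(f(\lambda))_{\lambda\in G}$, so that $\sum_vU(v)=HLT$. By Lemma 4 we may take $K\lesssim Tp^{-9\delta}$. Since $HL\gg p^{1/2-6\delta}$, Lemma 5 gives
$$
\sum_vU(v)^2\lesssim(HLT)^2p^{-1/2-3\delta}.\tag{5}
$$

Following Burgess, replace $x$ by $x+\ell r$, where $1\le\ell\le L$ and $1\le r\le R$. This changes $S_f$ by $O(LRT)=O(HTp^{-\delta})$. Averaging over $\ell$ and $r$, and factoring out $\chi(\ell)$, we obtain
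$$
|S_f|\le\frac1L\sum_vU(v)B(v)+O(HTp^{-\delta}).
$$
The $v$ with $B(v)\le p^{-\eta}$ contribute at most $HTp^{-\eta}$. By (4), the number of other $v$ is $O(p^{1/2+2\nu\eta})=O(p^{1/2+\delta})$. Since $B\le1$, Cauchy–Schwarz and (5) show that they contribute
$$
\lesssim HT\big(p^{1/2+\delta}\,p^{-1/2-3\delta}\big)^{1/2}=HTp^{-\delta}.
$$
As $\eta<\delta$, we conclude that $S_f\ll HTp^{-\eta}$. ∎

## Appendix. The numerical special case

Theorem 3 of [5] states that $|S|\le HTp^{-5/48+o(1)}$ when $H=p^{1/4+o(1)}$ and $T=p^{1/2+o(1)}$. For this exponent we do count pairs. The method is that of [3, 6, 7], and no novelty is claimed for it. Nothing above depends on this appendix.

For $1\le X<p$, let $\mathcal R(X)$ be the set of reduced fractions $x/y$ with $1\le x,y\le X$ whose residue lies in $G$, and let $\rho(X)=|\mathcal R(X)|$. Sorting pairs by their greatest common divisor in (1) gives
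$$
|S|^2\le p\sum_CN_C(H)^2=p\sum_{m\le H}\rho(H/m).\tag{6}
$$
Distinct members of $\mathcal R(X)$ with the same residue differ by at least $p/X^2$. Counting those in $(0,1]$ and their reciprocals gives $\rho(X)\le2T(1+X^2/p)$.

Next we show that $\rho(X)\rho(Y)\lesssim\rho(XY)$ when $XY<p$. Let $W_{r,s}$ count the pairs $x/y\in\mathcal R(X)$, $u/v\in\mathcal R(Y)$ with $\gcd(x,v)=r$ and $\gcd(y,u)=s$. In lowest terms, the product of such a pair has numerator $xu/(rs)$ and denominator $yv/(rs)$. So $W_{r,s}\lesssim\rho(XY)$ by the divisor bound.

Also $W_{r,s}\le A_{r,s}B_{r,s}$, where $A_{r,s}$ counts the $x/y\in\mathcal R(X)$ with $r\mid x$ and $s\mid y$, and $B_{r,s}$ counts the $u/v\in\mathcal R(Y)$ with $s\mid u$ and $r\mid v$. The divisor bound gives $\sum A_{r,s}\lesssim\rho(X)$ and $\sum B_{r,s}\lesssim\rho(Y)$. By Cauchy–Schwarz,
$$
\rho(X)\rho(Y)=\sum_{r,s}W_{r,s}
\lesssim\rho(XY)^{1/2}\sum_{r,s}(A_{r,s}B_{r,s})^{1/2}
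\lesssim\big(\rho(XY)\rho(X)\rho(Y)\big)^{1/2},
$$
as required.

For fixed $k$ with $X^k<p$, we deduce that $\rho(X)^k\lesssim T(1+X^{2k}/p)$. Since $T=p^{1/2+o(1)}$, this gives
$$
\rho(X)/X\lesssim p^{1/(2k)}/X+X/p^{1/(2k)}.
$$
Take $k=6,3,2$ when $24\log X/\log p$ lies in $[1,3]$, $[3,5]$, $[5,7]$ respectively, and use $\rho(X)\le X^2$ when $X\le p^{1/24}$. We get $\rho(X)\lesssim Xp^{1/24}$ for all $1\le X\le H$. Now (6) gives $|S|\le p^{31/48+o(1)}=HTp^{-5/48+o(1)}$. ∎
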